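\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Haus}{\dim_{\mathrm{H}}}
\newcommand{\ubox}{\overline{\dim}_{\mathrm{B}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\begin{document}
\title[Missing digits points near manifolds: a short proof]{A short proof of Yu's theorem on missing digits points near manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Yu proved that a measure on $\R^n$ with large Fourier $l^1$-dimension gives mass $O(\delta^{n-\dim M})$ to the $\delta$-neighbourhood of a manifold $M$ of finite type. We prove this in a few lines, with the same threshold, by subtracting a random point of $M$ from a random point of the measure. The difference has a bounded continuous density, and the theorem is read off from its boundedness. Moreover,
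\begin{itemize}
\item[1] the continuity of this density gives Yu's two companion theorems, together with the applications to pinned distances and arithmetic products;
\item[2] Yu's lower bounds for the box dimension of the intersections become lower bounds for the Hausdorff dimension.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}
This note simplifies the proofs in Yu's paper \cite{Yu} on points with missing digits that lie near, or on, a curved manifold. Three concrete statements from that paper show what the general theory gives.

Fix the base $p=10^{9000}$. Let $K_1\subset[0,1]$ consist of the numbers all of whose digits are below $10^{8100}$, and define $K_2$ in the same way with $10^{7000}$. Their Hausdorff dimensions are $9/10$ and $7/9$.

\begin{thmx}\label{A}
For some integer $l\geq0$, the set $E$ of $t\in[0,1]$ such that $p^lt$, $p^lt^2$, $p^lt^3$ all have fractional part in $K_1$ satisfies
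\[
1/30\leq\Haus E\leq\ubox E\leq 7/10.
\]
\end{thmx}
\begin{rem*}
In \cite{Yu}, the bound $1/30$ is obtained for the box dimension.
\end{rem*}
\begin{thmx}\label{B}
For every $x\in\R^2$, the set $\{|x-y|:y\in K_2\times K_2\}$ contains an interval. Every circle meets $K_2\times K_2$ in a set of upper box dimension at most $5/9$.
\end{thmx}
\begin{thmx}\label{C}
The set $\{xy:x,y\in K_2\}$ contains an interval.
\end{thmx}

\subsection{Counting missing digits points near manifolds}
Write $S^\delta$ for the closed $\delta$-neighbourhood of $S\subset\R^n$. The main theorem of \cite{Yu}, which is Theorem \ref{Main} below, is the estimate
\[
\lambda(M^\delta)\ll\delta^{n-d}
\]
for a $d$-dimensional manifold $M$ of finite type and a measure $\lambda$ of large Fourier $l^1$-dimension. Yu takes a surface measure $\mu$ on $M$ and thickens it at scale $\delta$ with a specially chosen bump function. The thickened measure is compared pointwise with the indicator function of $M^\delta$ and paired with $\lambda$ by Plancherel's theorem. The pairing is then bounded, uniformly in $\delta$, by a Littlewood--Paley decomposition. Two companion theorems, on lower bounds and on similar copies of $M$, have separate and much longer proofs.

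\subsection{The difference of two random points}
Let $X$ and $Y$ be independent, with laws $\lambda$ and $\mu$. The characteristic function of $X-Y$ is integrable, so $X-Y$ has a bounded density, and $|X-Y|\leq2\delta$ with probability $O(\delta^n)$. Given that $X\in M^\delta$, this event has probability $\gg\delta^d$. Hence $\lambda(M^\delta)\ll\delta^{n-d}$.

This is the whole proof, and Section \ref{sec: main} gives the details. It shares with Yu's proof the integrability of $\hat\lambda\hat\mu$, which is where the threshold comes from. However, nothing is thickened and $\delta$ never appears on the Fourier side. One continuous function replaces a family of integrals depending on $\delta$.

The same function gives the companion theorems. For these we no longer need the reduction to the torus, the averaging that removes low Fourier coefficients, or the two-scale ball count of \cite[Section 5.4]{Yu}. Nor do we need the interchanges of limits and the case-by-case Haar integrals of \cite[Sections 5.6, 5.7]{Yu}.

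\section{Results in this paper}
We need three pieces of terminology.

\subsection{Fourier norm dimensions}
For a compactly supported Borel probability measure $\lambda$ on $\R^n$, let $\hat\lambda(\xi)=\int e^{-2\pi i(x,\xi)}d\lambda(x)$. As in \cite{Yu}, put
\[
\dim_{l^1}\lambda=\sup\Big\{s>0:\sup_{\theta\in[0,1]^n}\sum_{\xi\in\Z^n,\,|\xi|\leq R}|\hat\lambda(\xi+\theta)|\ll R^{n-s}\text{ for }R\geq1\Big\}.
\]
For $0<\sigma<n$, we also write
\[
I_\sigma(\lambda)=\int_{\R^n}|\xi|^{-\sigma}|\hat\lambda(\xi)|\,d\xi.
\]

\subsection{Manifolds of finite type}
Throughout, $M\subset\R^n$ is a smooth submanifold of dimension $d$, where $1\leq d<n$. It has \emph{type at most $k$} if, for each local parametrisation $\phi$ and each unit vector $\omega\in\R^n$, the partial derivatives of $(\omega,\phi)$ of orders $1,\dots,k$ have no common zero. It is of \emph{finite type} if this holds for some $k$. If $k$ is allowed to depend on the point, then a single $k$ still works near any compact subset, and we replace $M$ by that part of it. This is the truncation made in \cite[Section 4.3]{Yu}.

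A \emph{surface measure} on $M$ is a probability measure with a smooth, compactly supported density with respect to the $d$-dimensional volume on $M$.

\begin{defn}
A number $\sigma\in(0,n)$ is a decay exponent of $M$ if every surface measure $\mu$ on $M$ satisfies
\begin{equation}\label{Decay}
|\hat\mu(\xi)|\ll_\mu|\xi|^{-\sigma}.\tag{Decay}
\end{equation}
\end{defn}

These are the numbers called $\sigma(M)$ in \cite{Yu}. The restriction $\sigma<n$ loses nothing, since $\mu$ is singular and so $\hat\mu\notin L^2$. If $M$ has type at most $k$, then $1/k$ is a decay exponent. This classical fact is quoted in \cite{Yu}, and we prove it in Lemma \ref{lma: decay}. Some manifolds have larger exponents. For example, a hypersurface with non-vanishing Gaussian curvature has exponent $(n-1)/2$; see \cite[Chapter VIII, Section 3]{Stein}.

\subsection{Missing digits sets and measures}
Let $p\geq3$ and $D\subset\{0,\dots,p-1\}^n$ with $\#D\geq2$. The measure $\lambda_{p,D}$ is the law of $\sum_{i\geq1}p^{-i}a_i$, where the $a_i$ are independent and uniform in $D$. Its support $K$ has dimension $\log\#D/\log p$. For an integer $l\geq0$, let
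\[
K_{p,D,l}=K+p^{-l}\Z^n=p^{-l}(K+\Z^n).
\]
This is the set of points having a base $p$ expansion whose digits after the $l$-th place lie in $D$.

\subsection{Results}
Our main object is \cite[Theorem 2.5]{Yu}. We state it with the dependence on $\lambda$ made explicit.

\begin{thm}\label{Main}
Let $M$ be of finite type. Then $M$ has a decay exponent. Let $\sigma$ be any decay exponent and let $S\subset M$ be compact. For every compactly supported Borel probability measure $\lambda$ with $\dim_{l^1}\lambda>n-\sigma$, we have $I_\sigma(\lambda)<\infty$ and
\[
\lambda(S^\delta)\leq C\,I_\sigma(\lambda)\,\delta^{n-d}\qquad(0<\delta\leq1),
\]
where $C$ depends only on $M,S,\sigma$. If $M$ is closed in $\R^n$, then $\lambda(M^\delta)\ll\delta^{n-d}$.
\end{thm}

\begin{rem}
The set $S$ records the truncation which is a standing convention in \cite{Yu}. It is needed when $M$ is not closed. For instance, the union of the circles $|x|=1+1/j$, $j\geq1$, has type two and infinite length. For this union the estimate fails whenever $\lambda$ has a smooth density that is positive on $\{|x|\leq3\}$.
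\end{rem}

The next three statements contain \cite[Corollary 2.7, Theorems 2.8, 2.10]{Yu}. In all of them, and in Section \ref{sec: proofs}, we take $M,\sigma,\lambda$ as in Theorem \ref{Main}.

\begin{cor}[Intersections]\label{cor}
If $\lambda$ is AD-regular with exponent $\kappa$ and $S\subset M$ is compact, then $\ubox(S\cap\supp\lambda)\leq\max\{0,\kappa+d-n\}$.
\end{cor}

\begin{thm}[Freeing finitely many digits]\label{Main2}
Suppose that $\lambda=\lambda_{p,D}$, with support $K$. For every non-empty open subset $V$ of $M$, there are a compact set $S\subset V$ and an integer $l\geq0$ such that
\[
\Haus(S\cap K_{p,D,l})\geq\Haus K-n+\sigma>0.
\]
For all small $\delta$, covering $S^\delta\cap K_{p,D,l}$ takes $\gg\delta^{-(\Haus K+d-n)}$ balls of radius $\delta$. In particular, $M\cap\bigcup_lK_{p,D,l}$ is dense in $M$.
\end{thm}

Let $E_n=(0,\infty)\times\R^n\times\mathbb{O}(n)$. We identify $T=(t,v,g)\in E_n$ with the similarity $T(y)=tg(y)+v$. The manifold $T(M)$ has the same decay exponents as $M$, so Theorem \ref{Main} applies to it as well.

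\begin{thm}[Moving the manifold]\label{Main3}
Suppose that $M$ is compact. There are a constant $c>1$ and a continuous function $h:E_n\to[0,\infty)$, not identically zero, such that for all $T\in E_n$,
\[
c^{-1}h(T)\leq\liminf_{\delta\to0}\frac{\lambda(T(M)^\delta)}{\delta^{n-d}}\leq\limsup_{\delta\to0}\frac{\lambda(T(M)^\delta)}{\delta^{n-d}}\leq c\,h(T).
\]
If $\lambda=\lambda_{p,D}$ and $h(T)>0$, then $\Haus(T(M)\cap K)\geq\Haus K-n+\sigma$.
\end{thm}

\section{Other related works}
The closest precedent for our argument is in Yu's own paper. In \cite[Example 9.1]{Yu}, which concerns continued fractions, the integrability of $\hat\lambda\hat\mu$ gives a continuous convolution on the line, and a translation with terminating expansion then gives a point of intersection. That device is not used there for the counting estimate or for the theorems on manifolds. Our observation is that it proves all of them. The rescaling in Lemma \ref{lma: dimension} and the computation in Section \ref{sec: l1} also come from \cite{Yu}, and the finiteness of $I_\sigma$ is essentially a lemma in \cite[Section 3]{YuRad}.

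The use of the map $(x,y)\mapsto x-tg(y)$ to study intersections is familiar from the theorems of Kahane and Mattila on almost every similar copy of a set; see \cite[Chapter 7]{Ma}. Mattila and Sj\"olin \cite{MS} used a continuous density to find intervals in distance sets.

We know of no other proof of Theorem \ref{Main}. The recent application in \cite[Proposition 6.1]{Miwa} goes through the original argument. For more on the $l^1$-dimension, see \cite{CVY}, \cite{CY}. For products of general self-similar sets, see \cite{BY}. For the intersections of particular curves with Cantor dusts, see \cite{JLX}, \cite{LSW}.

\section{Preliminaries}
We write $A\ll B$ if $|A|\leq CB$ for a constant $C$, and $A\asymp B$ if $A\ll B\ll A$. The closed ball with centre $x$ and radius $r$ is $B_r(x)$.

\subsection{Fourier inversion}\label{sec: inversion}
If a probability measure $\nu$ on $\R^n$ has $\hat\nu\in L^1$, then it has the continuous density $x\mapsto\int\hat\nu(\xi)e^{2\pi i(x,\xi)}d\xi$, which is bounded by $\|\hat\nu\|_1$. See \cite[Chapter 3]{Ma}. This is the only theorem that we quote in proving Theorem \ref{Main}.

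\subsection{AD-regularity}
Let $\mu$ be a surface measure whose density is positive on a compact set $S\subset M$. Since parametrisations are locally bi-Lipschitz, we have for $0<r\leq2$,
\begin{equation}\label{Balls}
\mu(B_r(y))\gg r^d\quad(y\in S),\qquad\mu(B_r(x))\ll r^d\quad(x\in\R^n).\tag{Balls}
\end{equation}
A measure $\lambda$ is \emph{AD-regular with exponent $\kappa$} if $\lambda(B_r(x))\asymp r^\kappa$ for $x\in\supp\lambda$ and $0<r\leq1$. The measure $\lambda_{p,D}$ has this property with $\kappa=\Haus K$.

\subsection{Fourier transform of surface measures}
The following lemma is classical \cite[Chapter VIII, Section 3]{Stein}. We include a proof only to keep the note self-contained. It takes the sublevel set route to van der Corput's estimate, as in \cite{CCW}, \cite{Ro}.

\begin{lma}\label{lma: decay}
If $M$ has type at most $k$, then $1/k$ is a decay exponent of $M$.
\end{lma}
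\begin{proof}
Let $\phi$ be a local parametrisation and $u_0$ a point of its domain. Write $\partial_z$ for the derivative along a unit vector $z\in\R^d$. The continuous function
\[
\omega\mapsto\max_{1\leq j\leq k,\ |z|=1}|\partial_z^j(\omega,\phi)(u_0)|
\]
is positive on the unit sphere, so it is at least some $2a>0$ there. Take a ball $B$ around $u_0$ on which every $\partial_z^j\phi$, $j\leq k$, stays within $a$ of its value at $u_0$. Then for each $\xi$ with $R=|\xi|\geq1$, there are $j$ and $z$ such that $|\partial_z^j(\xi,\phi)|\geq aR$ throughout $B$.

By a partition of unity, it suffices to bound $\int e^{-2\pi i(\xi,\phi(u))}\psi(u)\,du$ for smooth $\psi$ supported in $B$. Integrating first along lines parallel to $z$, we are left to show that
\[
\int_Je^{if}\psi\ll R^{-1/j},
\]
where $J$ is an interval of bounded length on which $|f^{(j)}|\geq aR$, $f''\ll R$ and $\psi,\psi'\ll1$. On a subinterval $J'$ where $|f'|\geq A>0$, integration by parts gives
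\begin{equation}\label{Parts}
\int_{J'}e^{if}\psi\ll\frac1A+\int_{J'}|(1/f')'|.\tag{Parts}
\end{equation}
If $j=1$, take $J'=J$ and $A=aR$, and note that $(1/f')'\ll1/R$.

If $j\geq2$, take $A=R^{1/j}$. By Rolle's theorem, each of $f'-A$, $f'+A$, $f''$ has fewer than $j$ zeros. These zeros cut $J$ into at most $3j$ intervals $J'$, on each of which $f'$ is monotone and either $|f'|\geq A$ or $|f'|\leq A$. In the first case, \eqref{Parts} is $O(1/A)$. In the second, let $(j-1)b$ be the length of $J'$. The $(j-1)$-th finite difference of $f'$ with step $b$ is $b^{j-1}$ times a value of $f^{(j)}$, so $aRb^{j-1}\leq2^{j-1}A$. Hence $b\ll1/A$, and $J'$ again contributes $O(1/A)$.
\end{proof}

\section{Proof of the results}\label{sec: proofs}
\subsection{A bounded density, proof of Theorem \ref{Main}}\label{sec: main}
A decay exponent exists by Lemma \ref{lma: decay}. Integrating over $\theta$ in the definition of $\dim_{l^1}\lambda$ gives $\int_{|\xi|\leq R}|\hat\lambda|\ll\min\{R^n,R^\tau\}$ for some $\tau<\sigma$. Therefore
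\begin{equation}\label{Finite}
I_\sigma(\lambda)=\sigma\int_0^\infty R^{-\sigma-1}\int_{|\xi|\leq R}|\hat\lambda(\xi)|\,d\xi\,dR<\infty.\tag{Finite}
\end{equation}

Fix a surface measure $\mu$ whose density is positive on $S$, and let $X,Y$ be independent with laws $\lambda,\mu$. The law of $X-Y$ has Fourier transform $\hat\lambda\overline{\hat\mu}$, whose $L^1$ norm is $\ll I_\sigma(\lambda)$ by \eqref{Decay}. So $X-Y$ has a density which is $\ll I_\sigma(\lambda)$ everywhere. If $x\in S^\delta$, then $B_{2\delta}(x)$ contains a ball of radius $\delta$ centred in $S$. Thus by \eqref{Balls},
\[
\delta^d\lambda(S^\delta)\ll\int\mu(B_{2\delta}(x))\,d\lambda(x)=\PP(|X-Y|\leq2\delta)\ll I_\sigma(\lambda)\,\delta^n,
\]
with constants independent of $\lambda$ and $\delta$. If $M$ is closed, apply this with $S=M\cap(\supp\lambda)^1$. \qed

\medskip
The rest of the note deals with the other statements.

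\subsection{Intersections, proof of Corollary \ref{cor}}
The $\delta$-balls around a $3\delta$-separated subset of $S\cap\supp\lambda$ are disjoint, lie in $S^\delta$, and each have mass $\gg\delta^\kappa$. By Theorem \ref{Main}, there are $\ll\delta^{n-d-\kappa}$ of them. \qed

\subsection{Lower estimates}
So far we have used only that the density is bounded. We now use its continuity.

\begin{lma}\label{lma: density}
Let $\mu$ be a surface measure with support $S$, whose density is positive on a compact set $S_0$. There is a continuous function $\rho:E_n\to[0,\infty)$ such that $\int\rho(t,v,g)\,dv=1$ for all $t,g$ and, uniformly in $T=(t,v,g)$,
\[
\limsup_{\delta\to0}\frac{\lambda(T(S_0)^\delta)}{\delta^{n-d}}\ll t^d\rho(T)\ll\liminf_{\delta\to0}\frac{\lambda(T(S)^\delta)}{\delta^{n-d}}.
\]
In particular, $T(S)$ meets $\supp\lambda$ whenever $\rho(T)>0$.
\end{lma}
\begin{proof}
With $X,Y$ as before, let $\rho(t,\cdot,g)$ be the density of $X-tg(Y)$, that is,
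\[
\rho(t,v,g)=\int\hat\lambda(\xi)\,\overline{\hat\mu(tg^{-1}\xi)}\,e^{2\pi i(v,\xi)}\,d\xi.
\]
The integrand is $\ll t^{-\sigma}|\xi|^{-\sigma}|\hat\lambda(\xi)|$, so $\rho$ is continuous by dominated convergence. For $\delta\leq t$, conditioning on $X$ and using \eqref{Balls} gives
\[
(\delta/t)^d\lambda(T(S_0)^\delta)\ll\PP(|X-T(Y)|\leq2\delta)\ll(\delta/t)^d\lambda(T(S)^{2\delta}).
\]
Divide by the volume of $B_{2\delta}(v)$. As $\delta\to0$, the middle term tends to $\rho(T)$.
\end{proof}

To pass from neighbourhoods to the intersection itself, we apply Theorem \ref{Main} to the small copies of a missing digits measure.

\begin{lma}\label{lma: dimension}
Let $\lambda=\lambda_{p,D}$, $\kappa=\Haus K$ and $\eta=\kappa-n+\sigma$. Then $\eta>0$. If $S\subset M$ is compact and $\limsup_{\delta\to0}\delta^{d-n}\lambda(S^\delta)>0$, then $\Haus(S\cap K)\geq\eta$.
\end{lma}
\begin{proof}
The estimate \eqref{Finite} still holds with some $\sigma'\in(0,\sigma)$ in place of $\sigma$. For $x\in K$ and $r\leq1$,
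\[
r^\kappa\ll\int e^{-\pi|y-x|^2/r^2}d\lambda(y)\leq r^n\int e^{-\pi r^2|\xi|^2}|\hat\lambda(\xi)|\,d\xi\ll r^{n-\sigma'}I_{\sigma'}(\lambda).
\]
Hence $\kappa\geq n-\sigma'$, and so $\eta>0$.

Let $U$ be an open ball of diameter at most one, and choose $r=p^{-m}\asymp\diam U$ with $m\geq0$. Conditioning on the first $m$ digits gives $\lambda=\sum_wr^\kappa\lambda_w$. Here $w$ runs over a subset of $r\Z^n$, and $\lambda_w$ is the image of $\lambda$ under $x\mapsto rx+w$. Only $O(1)$ of the $\lambda_w$ give mass to $U$. Since $|\hat\lambda_w(\xi)|=|\hat\lambda(r\xi)|$, we have $I_\sigma(\lambda_w)=r^{\sigma-n}I_\sigma(\lambda)$. The estimate of Section \ref{sec: main} needs only the finiteness of $I_\sigma$, so it applies to each $\lambda_w$ and gives
\[
\lambda(U\cap S^\delta)\ll(\diam U)^\eta\,\delta^{n-d}.
\]
If such balls $U_i$ cover $S\cap K$, then by compactness they cover $S^\delta\cap K$ for all small $\delta$. Thus
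\[
\sum_i(\diam U_i)^\eta\gg\limsup_{\delta\to0}\delta^{d-n}\lambda(S^\delta)>0,
\]
with a constant independent of the cover. So $S\cap K$ has positive $\eta$-dimensional Hausdorff measure.
\end{proof}

\subsection{Proof of Theorem \ref{Main2}}
Apply Lemma \ref{lma: density} to a surface measure with support $S\subset V$. The function $v\mapsto\rho(1,v,\mathrm{Id})$ is continuous and has integral one, so it is positive at some $v\in p^{-l}\Z^n$, for some $l\geq0$. Then $\lambda((S+v)^\delta)\gg\delta^{n-d}$ for all small $\delta$. A $\delta$-ball has mass $\ll\delta^\kappa$, so covering $(S+v)^\delta\cap K$ takes $\gg\delta^{n-d-\kappa}$ such balls. Lemma \ref{lma: dimension}, applied to $M+v$, gives $\Haus((S+v)\cap K)\geq\eta>0$. Now translate by $-v$, and note that $K-v\subset K_{p,D,l}$. \qed

\subsection{Proof of Theorem \ref{Main3}}
In Lemma \ref{lma: density}, let $\mu$ be the normalised volume on $M$, let $S_0=S=M$, and put $h(T)=t^d\rho(T)$. The last assertion is Lemma \ref{lma: dimension} for $T(M)$. \qed

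\section{Fourier norm dimensions for missing digits measures}\label{sec: l1}
For Theorems \ref{A}, \ref{B}, \ref{C} we need one numerical estimate, which we obtain as in \cite[Section 6]{Yu}. Let $n=1$, $D=\{0,\dots,N-1\}$ and $\lambda=\lambda_{p,D}$. Then
\[
|\hat\lambda(\xi)|=\prod_{j\geq1}G(\xi/p^j),\qquad G(x)=\Big|\frac{\sin\pi Nx}{N\sin\pi x}\Big|\leq\min\Big\{1,\frac1{2N\|x\|}\Big\},
\]
where $\|x\|$ is the distance from $x$ to $\Z$. For each integer $j\geq0$, at most two indices $0\leq i<p$ satisfy $j\leq p\|x+i/p\|<j+1$. So for all $x$,
\[
\sum_{i=0}^{p-1}G(x+i/p)\leq2+\frac pN\sum_{1\leq j\leq p/2}\frac1j\leq F,\qquad F=\frac pN(3+\log p).
\]
It follows by induction on $m$ that, for every real $\theta$,
\[
\sum_{a=0}^{p^m-1}|\hat\lambda(a+\theta)|\leq\sum_{a=0}^{p^m-1}\prod_{j=1}^mG\Big(\frac{a+\theta}{p^j}\Big)\leq F^m.
\]
Indeed, write $a=a'+ip^{m-1}$ with $0\leq a'<p^{m-1}$. Only the factor $j=m$ depends on $i$, and its sum over $i$ is at most $F$. Therefore
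\[
\dim_{l^1}\lambda\geq1-\frac{\log F}{\log p}=\frac{\log N}{\log p}-\frac{\log(3+\log p)}{\log p}.
\]
For $p=10^{9000}$ the last fraction is less than $10^{-3}$. The measures $\lambda_1,\lambda_2$ on $K_1,K_2$ thus have $l^1$-dimensions greater than $8/9$ and $3/4$ respectively. For a product measure the sum over a cube of frequencies factorises, so
\[
\dim_{l^1}(\lambda_1\times\lambda_1\times\lambda_1)>3-\tfrac13,\qquad\dim_{l^1}(\lambda_2\times\lambda_2)>2-\tfrac12.
\]

\section{Proofs of Theorems \ref{A}, \ref{B}, \ref{C}}
\subsection{Theorem \ref{A}}
The curve $\gamma(t)=(t,t^2,t^3)$ has type at most three, so we may take $\sigma=1/3$. The set $K=K_1\times K_1\times K_1$ has dimension $27/10$. The map $\gamma$ is bi-Lipschitz on $[0,1]$, and $\gamma(E)=\gamma([0,1])\cap K_{p,D,l}$. Theorem \ref{Main2} with $V=\gamma((0,1))$ gives an $l$ for which $\Haus E\geq27/10-3+1/3=1/30$. A bounded part of $K_{p,D,l}$ lies in finitely many translates of $K$, so Corollary \ref{cor} gives $\ubox E\leq27/10+1-3=7/10$. \qed

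\subsection{Theorems \ref{B} and \ref{C}}
Let $\lambda=\lambda_2\times\lambda_2$. Circles and hyperbolas have type at most two, so we may take $\sigma=1/2$. The bound $5/9=14/9+1-2$ is Corollary \ref{cor}.

For Theorem \ref{B}, translate $\lambda$ so that the pin is the origin, and put $\Phi(x)=|x|$ on $\Omega=\R^2\setminus\{0\}$. For Theorem \ref{C}, put $\Phi(x)=\sqrt{x_1x_2}$ on $\Omega=(0,\infty)^2$. In both cases let $M=\{\Phi=1\}$, so that $tM=\{\Phi=t\}$. We must show that $tM$ meets $\supp\lambda$ for all $t$ in some interval.

Choose a compact set $L\subset\Omega$ with $\lambda(L)>0$, and let $S_0=\{x/\Phi(x):x\in L\}\subset M$. Take a compact interval in $(0,\infty)$ containing $\Phi(L)$ and bisect it repeatedly, always keeping a half whose preimage in $L$ has the larger mass. The intervals shrink to a point $t_0>0$ with
\[
\limsup_{\delta\to0}\delta^{-1}\lambda\{x\in L:|\Phi(x)-t_0|\leq\delta\}>0.
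\]
Each $x$ in this set is within $O(\delta)$ of $t_0x/\Phi(x)\in t_0S_0$. Apply Lemma \ref{lma: density} to a surface measure whose density is positive on $S_0$. It gives $\rho(t_0,0,\mathrm{Id})>0$. By continuity, $\rho(t,0,\mathrm{Id})>0$ for all $t$ near $t_0$, and for these $t$ the curve $tM$ meets $\supp\lambda$. \qed

\section{Further discussions}
The estimate in Section \ref{sec: main} uses only \eqref{Decay} and the first half of \eqref{Balls}. It therefore holds for any compact set $S$ and probability measure $\mu$ with these two properties, whether or not $d$ is an integer; compare \cite[Section 9]{Yu}.

Yu expects the intersections in Theorem \ref{Main2} to have box dimension exactly $\Haus K+d-n$. We have not proved this. Our lower bound has the same value as Yu's, and only the notion of dimension is stronger.

\begin{thebibliography}{99}

\bibitem{BY} A. Banaji and H. Yu, \emph{Fourier transform of nonlinear images of self-similar measures: quantitative aspects}, arXiv:2503.07508, (2025).

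\bibitem{CCW} A. Carbery, M. Christ and J. Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc., \textbf{12}, (1999), 981--1015.

\bibitem{CVY} S. Chow, P. Varj\'u and H. Yu, \emph{Counting rationals and diophantine approximation in missing-digit Cantor sets}, arXiv:2402.18395, (2024).

\bibitem{CY} S. Chow and H. Yu, \emph{Simultaneous and multiplicative Diophantine approximation on missing-digit fractals}, arXiv:2412.12070, (2024).

\bibitem{JLX} K. Jiang, N. Z. Li and L. Xi, \emph{Solutions of $x^\alpha+y^\alpha=1$ in $\lambda$-Cantor sets}, arXiv:2610.29793, (2026).

\bibitem{LSW} J. Li, Z. Shen and Y. Wu, \emph{Intersections and Minkowski sums of four-corner Cantor dusts with the unit circle}, arXiv:2609.08568, (2026).

\bibitem{Ma} P. Mattila, \emph{Fourier Analysis and Hausdorff Dimension}, Cambridge University Press, (2015).

\bibitem{MS} P. Mattila and P. Sj\"olin, \emph{Regularity of distance measures and sets}, Math. Nachr., \textbf{204}, (1999), 157--162.

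\bibitem{Miwa} Y. Miwa, \emph{A thickness boundary and modular obstructions for two-set radial projections}, arXiv:2609.03400, (2026).

\bibitem{Ro} K. Rogers, \emph{Sharp van der Corput estimates and minimal divided differences}, arXiv:math/0311013, (2003).

\bibitem{Stein} E. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, (1993).

\bibitem{Yu} H. Yu, \emph{Missing digits points near manifolds}, arXiv:2309.00130, (2023).

\bibitem{YuRad} H. Yu, \emph{On the absolute continuity of radial and linear projections of missing digits measures}, arXiv:2309.01298, (2023).

\end{thebibliography}

\end{document}
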